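\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{note}{Note}

\def\N{\mathbb N}
\def\nn{\mathbb N_0}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fP{\mathfrak P}
\def\lra{\longrightarrow}

\begin{document}

\title[Big test elements: a short proof]{A short proof that an
excellent $F$-pure ring has a big tight closure test element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Y. Sharp proved that, if $R$ is an excellent $F$-pure ring of
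prime characteristic $p$, then every $c\in R^{\circ}$ for which $R_c$
is regular is a big test element for $R$. We give a short proof that
uses only textbook commutative algebra. We construct $p^{-n}$-linear
maps on an arbitrary complete local ring by extracting coefficients
from power series, and we apply them directly to the equations that
define tight closure. The argument shows that, even when the
excellent ring $R$ is not $F$-pure, $c$ multiplies tight closure into
Frobenius closure in every $R$-module.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

The subject of this paper is a theorem of R. Y. Sharp
\cite{Sharp10} on test elements in the tight closure theory of
M. Hochster and C. Huneke \cite{HH90}. We begin with the definitions,
in the language of \cite{Sharp10}.

The letter $R$ always stands for a commutative Noetherian ring of
prime characteristic $p$, and $R^{\circ}$ for the set of its elements
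that lie in no minimal prime ideal. We write $\N=\{1,2,\ldots\}$ and
$\nn=\N\cup\{0\}$. The \emph{Frobenius skew polynomial ring} is
$R[x,f]=\bigoplus_{n\in\nn}Rx^n$, with $xr=r^px$ for $r\in R$. Each
$R$-module $M$ gives rise to a graded left $R[x,f]$-module
\[
R[x,f]\otimes_RM=\bigoplus_{n\in\nn}(Rx^n\otimes_RM).
\]
The \emph{tight closure} $0^*_M$ of zero in $M$ consists of those
$m\in M$ for which some $d\in R^{\circ}$ satisfies $dx^n\otimes m=0$
for all large $n$. An element $c\in R^{\circ}$ is a \emph{big test
element} if $cx^j\otimes m=0$ for all $R$-modules $M$, finitely
generated or not, all $m\in0^*_M$ and all $j\in\nn$. The ring $R$ is
\emph{$F$-pure} if the map $N\lra Rx\otimes_RN$, $g\mapsto x\otimes
g$, is injective for all $R$-modules $N$.

Here is the main result of \cite{Sharp10}, in the form announced in
the introduction to that paper and quoted in
\cite[Theorem 0.2]{Sharp12}.

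\begin{mainthm}[Sharp {\cite[Theorem 4.16]{Sharp10}}]
Let $R$ be excellent and $F$-pure; it need not be local. Then every
$c\in R^{\circ}$ such that $R_c$ is regular is a big test element for
$R$. In particular, $R$ has a big test element.
\end{mainthm}

We know of three earlier routes to this theorem. The original one
puts Frobenius actions on injective envelopes, controls them by a
finiteness theorem for graded annihilators, and reaches arbitrary
modules through embeddings into products of extensions of graded
modules. Sharp's later paper \cite{Sharp12} obtains more, for it only
requires $R_c$ to be Gorenstein and weakly $F$-regular, but it relies
on the same kind of machinery. Thirdly, one can localize and invoke
the theorem of Hochster and Huneke \cite[Theorem 6.1]{HH94}, in the
version for big test elements given in \cite{Hochster}; that theorem
rests on the $\Gamma$-construction.

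The proof below consists of Lemma \ref{series}, Proposition
\ref{maps}, Lemma \ref{descend} and Theorems \ref{frob} and
\ref{main}. It needs only the standard facts listed in \ref{facts}.
It uses no injective modules, duality, local cohomology, graded
annihilators or reduction to the $F$-finite case, and it does not use
Kunz's theorem or the fact that $F$-purity passes to completions.

The idea is that a $p^{-n}$-linear map $\psi$ turns an equation
$dx^n\otimes m=0$ into $\psi(d)m=0$. This is how Hochster and Huneke
obtained test elements in $F$-finite rings \cite[Theorem 3.4]{HH89}.
An excellent $F$-pure ring can fail to have any non-zero
$p^{-1}$-linear map \cite{DM}. However, a complete local ring,
whatever its residue field, has enough $p^{-n}$-linear maps to move
$d$ outside any given prime of its regular locus. It follows that, on
each completed local ring of $R$, \emph{some} power of $c$ can replace
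$d$. That power may depend on $d$ and on the maximal ideal, but this
does no harm, because $F$-purity lets us take $p$th roots afterwards.

The individual ingredients have precedents. Lemma \ref{series} is
known: in the terminology of R. Datta, N. Epstein, K. Schwede and
K. Tucker \cite[\S\S2,3]{DEST}, it says that power series rings over
fields are Frobenius Ohm--Rush trace (see also M. Katzman
\cite[Proposition 5.3]{Katzman}). The use of $(\fa^{[q]}:\fa)$ in
Proposition \ref{maps} is due to R. Fedder \cite{Fedder} and, in the
presence of an element $d$, to D. Glassbrenner \cite{Glass}; related
results beyond the $F$-finite case are in \cite{DEST}. The passage
from $c^{p^e}$ to $c$ is taken from \cite{Sharp10}. What we contribute
is the observation that these suffice. (Further work on test elements,
for quotients of Frobenius Ohm--Rush regular rings, is announced in
\cite{DEST}; we have not seen it.)

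\section{\sc Notation and standard facts}

For an ideal $\fa$ and a power $q$ of $p$, we write $\fa^{[q]}$ for
the ideal generated by the $q$th powers of the elements of $\fa$.
Local rings are understood to be Noetherian.

\begin{defi}
Let $A$ be a commutative ring of characteristic $p$ and let
$n\in\nn$. A map $\psi:A\lra A$ is \emph{$p^{-n}$-linear} if it is
additive and $\psi(a^{p^n}b)=a\psi(b)$ for all $a,b\in A$. Such a map
sends $\fa^{[p^n]}$ into $\fa$, for every ideal $\fa$ of $A$.
\end{defi}

\begin{rmds}\label{facts}
We shall use the following.
\begin{enumerate}
\item[(i)] (Krull.) Every ideal of a local ring $(A,\fn)$ is closed
in the $\fn$-adic topology \cite[Theorem 8.10]{Mat}.
\item[(ii)] (Cohen.) A complete local ring of characteristic $p$ is a
homomorphic image of a power series ring $k[[X_1,\ldots,X_t]]$ over a
field. The latter ring is regular \cite[\S\S19, 28, 29]{Mat}.
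\item[(iii)] If $T$ and $T/\fc$ are regular local rings, then $\fc$
is generated by part of a regular system of parameters of $T$
\cite[Proposition 2.2.4]{BH}. Every system of parameters of $T$ is a
regular sequence \cite[Theorems 17.4, 17.8]{Mat}.
\item[(iv)] If $A\lra B$ is a flat local homomorphism of local rings,
and both $A$ and the closed fibre are regular, then $B$ is regular
\cite[Theorem 23.7]{Mat}.
\item[(v)] It is part of the definition of excellence
\cite[\S32]{Mat} that the regular locus of $R$ is open and that the
formal fibres of the local rings of $R$ are regular.
\end{enumerate}
\end{rmds}

\begin{rmk}\label{torsion}
For a left $R[x,f]$-module $H$, put
\[
\Gamma_x(H)=\{h\in H: x^eh=0\text{ for some }e\in\nn\}.
\]
This is an $R$-submodule of $H$, because $x^er=r^{p^e}x^e$.

If $R$ is $F$-pure, then $\Gamma_x(R[x,f]\otimes_RM)=0$ for every
$R$-module $M$. Indeed, on the component $N=Rx^j\otimes_RM$,
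multiplication by $x$ is the injective map
$N\lra Rx\otimes_RN\cong Rx^{j+1}\otimes_RM$.
\end{rmk}

\section{\sc Homomorphic images of power series rings}

In this section we construct the $p^{-n}$-linear maps that we need.
Throughout it, $n\in\nn$ and $q=p^n$.

\begin{lem}\label{series}
Let $S=k[[X_1,\ldots,X_t]]$, where $k$ is any field of characteristic
$p$. Let $\fb$ be an ideal of $S$ and let $g\in S\setminus\fb^{[q]}$.
Then $\phi(g)\notin\fb$ for some $p^{-n}$-linear map $\phi:S\lra S$.
\end{lem}

\begin{proof}
Choose a basis $B$, possibly infinite, of $k$ over its subfield
$k^q$. Let $W$ be the set of products $bX^{\alpha}$ with $b\in B$ and
$\alpha\in\{0,\ldots,q-1\}^t$. Each $s\in S$ has exactly one expansion
\[
s=\sum_{w\in W}s_w^{\,q}\,w
\]
in which the $s_w\in S$ tend to zero, in the sense that each power of
the maximal ideal contains all but finitely many of them. To see
this, denote by $\lambda_{b,\alpha,\gamma}$ the coefficient of
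$X^{\gamma}$ in $s_{bX^{\alpha}}$. The requirements say that, for all
$\alpha$ and $\gamma$, the sum
$\sum_{b\in B}\lambda_{b,\alpha,\gamma}^q\,b$ is finite and equals the
coefficient of $X^{q\gamma+\alpha}$ in $s$. Since $B$ is a basis,
there is exactly one solution.

By uniqueness, each map $s\mapsto s_w$ is $p^{-n}$-linear. If every
$g_w$ were in $\fb$, then $g$ would be a limit of elements of
$\fb^{[q]}$, and so would lie in $\fb^{[q]}$ by \ref{facts}(i).
\end{proof}

\begin{prop}\label{maps}
Let $A$ be a complete local ring of characteristic $p$, and let $\fp$
be a prime ideal such that $A_{\fp}$ is regular. Let $d\in A$ satisfy
$d/1\notin\fp^{[q]}A_{\fp}$. Then $\psi(d)\notin\fp$ for some
$p^{-n}$-linear map $\psi:A\lra A$.
\end{prop}

\begin{proof}
By \ref{facts}(ii), we may write $A=S/\fa$, with $S$ as in Lemma
\ref{series}. Let $\fp=\fP/\fa$, let $g\in S$ be a lift of $d$, and
put $T=S_{\fP}$. By \ref{facts}(iii), $T$ has a regular system of
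parameters $y_1,\ldots,y_r$ with $\fa T=(y_1,\ldots,y_l)$ for some
$l\geq0$. Put $z=(y_1\cdots y_l)^{q-1}$, so that
$z\fa T\subseteq\fa^{[q]}T$.

If $y$ is a non-zerodivisor modulo an ideal $\fc$ of $T$, then
cancellation of $y^{q-1}$ gives $((\fc+y^qT):y^{q-1})=\fc+yT$. By
\ref{facts}(iii), we may apply this to $y=y_1,\ldots,y_l$ in turn, and
we obtain
\[
\big((y_1^q,\ldots,y_r^q):z\big)
=(y_1,\ldots,y_l,y_{l+1}^q,\ldots,y_r^q)=\fa T+\fP^{[q]}T.
\]
By hypothesis, $g$ is not in this ideal. Hence $zg\notin\fP^{[q]}T$.
On clearing denominators, we obtain $u\in S$, a unit multiple of $z$
in $T$, such that
\[
u\fa\subseteq\fa^{[q]}\qquad\text{and}\qquad ug\notin\fP^{[q]}.
\]
Lemma \ref{series} provides a $p^{-n}$-linear map $\phi:S\lra S$ with
$\phi(ug)\notin\fP$. Since
$\phi(u\fa)\subseteq\phi(\fa^{[q]})\subseteq\fa$, the map
$s\mapsto\phi(us)$ induces a $p^{-n}$-linear map $\psi$ on $A$, and
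$\psi(d)\notin\fp$.
\end{proof}

\section{\sc Applications to excellent rings}

\begin{lem}\label{descend}
Let $A$ be a commutative $R$-algebra, let $\psi:A\lra A$ be
$p^{-n}$-linear, and let $M$ be an $R$-module. If $d\in A$ and
$h\in A[x,f]\otimes_RM$ satisfy $dx^nh=0$, then $\psi(d)h=0$.
\end{lem}

\begin{proof}
Define an additive map $\Psi:A[x,f]\lra A[x,f]$ by
$\Psi(ax^{n+j})=\psi(a)x^j$ for $j\in\nn$, and $\Psi(ax^i)=0$ for
$i<n$. It is a homomorphism of right $R$-modules, because
\[
\Psi(ax^{n+j}r)=\psi(ar^{p^{n+j}})x^j=\psi(a)r^{p^j}x^j=\psi(a)x^jr
\quad\text{for all }r\in R.
\]
Moreover, $\Psi(dx^n\cdot ax^j)=\psi(da^{p^n})x^j=\psi(d)\cdot ax^j$.
Therefore $\Psi\otimes\mathrm{id}_M$ sends $dx^nh$ to $\psi(d)h$.
\end{proof}

The next theorem does not assume that $R$ is $F$-pure. Its case $j=0$
says that $c$ multiplies $0^*_M$ into the Frobenius closure of zero in
$M$.

\begin{thm}\label{frob}
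Suppose that $R_{\fm}$ has regular formal fibres for every maximal
ideal $\fm$ of $R$, and let $c\in R$ be such that $R_c$ is regular.
Let $M$ be an $R$-module, put $H=R[x,f]\otimes_RM$, and let
$m\in0^*_M$. Then $cx^j\otimes m\in\Gamma_x(H)$ for all $j\in\nn$.
\end{thm}

\begin{proof}
Put $h=1\otimes m$, and choose $d\in R^{\circ}$ and $n_0\in\nn$ with
$dx^nh=0$ for all $n\geq n_0$. Fix a maximal ideal $\fm$, put
$A=\widehat{R_{\fm}}$, and let $h'$ be the image of $h$ in
$A\otimes_RH\cong A[x,f]\otimes_RM$. We claim that $c$ lies in the
radical of the ideal
\[
\fb=\{a\in A: ax^ih'=0\text{ for all }i\in\nn\}.
\]

Let $\fp$ be a prime ideal of $A$ with $c\notin\fp$, and let $\fp_0$
be its contraction to $R$. The ring $R_{\fp_0}$ is regular, and the
closed fibre of the faithfully flat map $R_{\fp_0}\lra A_{\fp}$ is a
localization of a formal fibre of $R_{\fm}$. So $A_{\fp}$ is regular,
by \ref{facts}(iv). Since $d\in R^{\circ}$, its image in $R_{\fp_0}$
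is non-zero, and hence so is its image in $A_{\fp}$. By
\ref{facts}(i), there is $n\geq n_0$ with
$d/1\notin\fp^{[p^n]}A_{\fp}$. Proposition \ref{maps} now gives a
$p^{-n}$-linear map $\psi:A\lra A$ with $\psi(d)\notin\fp$. As
$dx^n(x^ih')=0$ for all $i\in\nn$, Lemma \ref{descend} shows that
$\psi(d)\in\fb$. Thus $\fb\not\subseteq\fp$, and the claim follows.

Choose $e\in\nn$ with $c^{p^e}\in\fb$. Then, for $j\in\nn$, the element
\[
x^e(cx^jh)=c^{p^e}x^{e+j}h
\]
has zero image in $A\otimes_RH$. Since $A$ is faithfully flat over
$R_{\fm}$, this element is killed by some $s\in R\setminus\fm$, and
then $x^e(scx^jh)=s^{p^e}x^e(cx^jh)=0$. Hence the ideal
$(\Gamma_x(H):_Rcx^jh)$ is not contained in $\fm$. As $\fm$ was
arbitrary, this ideal is $R$.
\end{proof}

Sharp's theorem follows at once.

\begin{thm}\label{main}
Let $R$ be excellent and $F$-pure. Then there are elements
$c\in R^{\circ}$ for which $R_c$ is regular, and each of them is a big
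test element for $R$.
\end{thm}

\begin{proof}
By \ref{facts}(v), Theorem \ref{frob} applies to any such $c$, and
$\Gamma_x(H)=0$ by Remark \ref{torsion}. So $c$ is a big test element.

It remains to find one such $c$. The ring $R$ is reduced, since
$r^p=0$ implies $x\otimes r=0$ in $Rx\otimes_RR$. Its regular locus,
which is open, therefore contains all the minimal primes. By prime
avoidance, an ideal that defines the non-regular locus meets
$R^{\circ}$, and any $c$ in the intersection will do.
\end{proof}

The stability of these test elements is a formal consequence, just as
in \cite[Corollary 4.19]{Sharp10}.

\begin{cor}
Let $R$ and $c$ be as in Theorem \ref{main}, and let $\fp$ be a prime
ideal of $R$. Then the image of $c$ is a big test element for
$R_{\fp}$ and for $\widehat{R_{\fp}}$.
\end{cor}

\begin{proof}
Let $B$ be either of these rings. It is excellent, and it is $F$-pure
because $F$-purity passes to localizations and to completions of local
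rings \cite[Lemma 6.2 and Corollary 6.13]{HR}. The image of $c$ lies
in $B^{\circ}$, by going-down for the flat map $R\lra B$, and $B_c$ is
regular by \ref{facts}(iv),(v). Apply Theorem \ref{main} to $B$.
\end{proof}

\section{\sc Two further results for local rings}

The results of this section are known, and neither was used above.
The first shows that our argument also covers the local theorem of
\cite{HH94,Hochster,Sharp12}, in which $F$-purity is not assumed. The
final step in its proof is the standard one from the $F$-finite case.

\begin{cor}
Let $R$ be excellent and local, and let $c\in R^{\circ}$ be such that
$R_c$ is regular. Then some power of $c$ is a big test element for $R$.
\end{cor}

\begin{proof}
Put $A=\widehat R$. The values $\psi(1)$ of the $p^{-1}$-linear maps
$\psi:A\lra A$ form an ideal. As in the proof of Theorem \ref{frob},
$A_{\fp}$ is regular whenever $c\notin\fp$. So Proposition \ref{maps},
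with $d=1$ and $n=1$, shows that this ideal contains a power $b$ of
$c$.

Let $M$ be an $R$-module and put $H'=A[x,f]\otimes_RM$. By Lemma
\ref{descend}, $xh=0$ implies $bh=0$ for $h\in H'$. We deduce, by
induction on $e\in\nn$, that $x^eh=0$ implies $b^2h=0$. This is clear
for $e=0$. If $x^{e+1}h=0$, then $b^2xh=0$ by the inductive
hypothesis, so that $x(bh)=b^pxh=0$ and hence $b^2h=0$. Thus
$b^2\Gamma_x(H')=0$. Since $R[x,f]\otimes_RM$ embeds in $H'$, Theorem
\ref{frob} shows that $b^2c$ is a big test element.
\end{proof}

The second result is the other theorem displayed in the introduction
to \cite{Sharp10}. It too has a direct proof.

\begin{prop}[Sharp {\cite[Theorem 3.2]{Sharp10}}]
Let $R$ be local, and let $E$ be the injective envelope of its residue
field. Then $R$ is $F$-pure if and only if the action of $R$ on $E$
extends to a left action of $R[x,f]$ with $\Gamma_x(E)=0$.
\end{prop}

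\begin{proof}
Recall that a non-zero element of any $R$-module has non-zero image
under some homomorphism to $E$, and that a generator $\eta$ of the
socle of $E$ lies in every non-zero submodule of $E$.

If $R$ is $F$-pure, then $x\otimes\eta\neq0$, so there is an
$R$-homomorphism $\theta:Rx\otimes_RE\lra E$ with
$\theta(x\otimes\eta)\neq0$. The rule $xg=\theta(x\otimes g)$ defines
an action of $R[x,f]$ on $E$. The kernel of $x$ is an $R$-submodule
that does not contain $\eta$, and so it is zero.

Conversely, suppose that such an action is given. Let $g$ be a
non-zero element of an $R$-module $N$, and choose $\lambda:N\lra E$
with $\lambda(g)\neq0$. The map $Rx\otimes_RN\lra E$,
$rx\otimes g'\mapsto rx\lambda(g')$, sends $x\otimes g$ to
$x\lambda(g)\neq0$. Hence $x\otimes g\neq0$.
\end{proof}

\begin{note}
The `if' part first appeared in \cite[Theorem 3.5]{Sharp09}. That
paper also records a short proof of it, due to its referee.
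\end{note}

\begin{thebibliography}{00}

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem{DEST} R. Datta, N. Epstein, K. Schwede and K. Tucker,
{\it Variants on Frobenius intersection flatness and applications to
Tate algebras}, arXiv:2504.06444.

\bibitem{DM} R. Datta and T. Murayama, {\it Tate algebras and
Frobenius non-splitting of excellent regular rings}, J. Eur.\ Math.\
Soc.\ {\bf 25} (2023) 4291--4314.

\bibitem{Fedder} R. Fedder, {\it $F$-purity and rational singularity},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 278} (1983) 461--480.

\bibitem{Glass} D. Glassbrenner, {\it Strong $F$-regularity in images
of regular rings}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 124} (1996)
345--353.

\bibitem{Hochster} M. Hochster, {\it Foundations of tight closure
theory}, lecture notes, University of Michigan, 2007.

\bibitem{HH89} M. Hochster and C. Huneke, {\it Tight closure and
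strong $F$-regularity}, M\'em.\ Soc.\ Math.\ France (N.S.) {\bf 38}
(1989) 119--133.

\bibitem{HH90} M. Hochster and C. Huneke, {\it Tight closure,
invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer.\
Math.\ Soc.\ {\bf 3} (1990) 31--116.

\bibitem{HH94} M. Hochster and C. Huneke, {\it $F$-regularity, test
elements, and smooth base change}, Trans.\ Amer.\ Math.\ Soc.\
{\bf 346} (1994) 1--62.

\bibitem{HR} M. Hochster and J. L. Roberts, {\it Rings of invariants
of reductive groups acting on regular rings are Cohen--Macaulay},
Adv.\ Math.\ {\bf 13} (1974) 115--175.

\bibitem{Katzman} M. Katzman, {\it Parameter-test-ideals of
Cohen--Macaulay rings}, Compos.\ Math.\ {\bf 144} (2008) 933--948.

\bibitem{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem{Sharp09} R. Y. Sharp, {\it Graded annihilators and tight
closure test ideals}, J. Algebra {\bf 322} (2009) 3410--3426.

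\bibitem{Sharp10} R. Y. Sharp, {\it An excellent $F$-pure ring of
prime characteristic has a big tight closure test element}, Trans.\
Amer.\ Math.\ Soc.\ {\bf 362} (2010) 5455--5481.

\bibitem{Sharp12} R. Y. Sharp, {\it Big tight closure test elements
for some non-reduced excellent rings}, J. Algebra {\bf 349} (2012)
284--316.

\end{thebibliography}
\end{document}
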